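# A three-step proof of the rate theorem for homeomorphic splines, in its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigot and Gadat make a regression estimator monotone by fitting a penalized vector field to it and taking the flow. Their main theorem states that if the original estimator has empirical risk $R$, then the new one has risk $O(R+\lambda_n)$, for any penalty sequence $\lambda_n\to0$. We give a one-page proof that the risk is at most $Ce^{C\sqrt{R/\lambda}}(R+\lambda)$ for all $\lambda>0$ at once, under fewer hypotheses. The exponential factor cannot be removed: the theorem as printed is false, even for the Gaussian kernel, and our factor is optimal up to the value of $C$. We recover the printed inequality when $R=O(\lambda_n)$, and for every sequence $\lambda_n\to0$ after a simple safeguard. We also prove their minimax corollary as stated.

## 1. Statement and prior work

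### The estimator

We use the setting of Bigot and Gadat [1]. Statements and numbering refer to the arXiv version.

Let $\mathcal H\subset L^2(\mathbb R)$ be a reproducing kernel Hilbert space with a bounded continuous kernel $K$, and assume
$$\operatorname{Lip}(h)\le\kappa\|h\|_K\qquad(h\in\mathcal H).\tag{K}$$
Let $V$ be the space of functions $v(z)=a+bz+h(z)$ with $h\in\mathcal H$. Put $|v|_K=\|h\|_K$ and $\|v\|=\max(|a|,|b|)+|v|_K$.

For $u\in\mathbb R^n$ write $\|u\|_n^2=\frac1n\sum u_i^2$. Functions act on vectors coordinatewise. Let $x\in[0,1]^n$ be the design, with $n\ge2$. Let $f$ be the regression function, and let $\hat f_n$ be any estimator of it, called the *pilot*. Set
$$y=\hat f_n(x),\qquad q_t=(1-t)x+ty,\qquad R_n(g)=\|g(x)-f(x)\|_n^2,\qquad R=R_n(\hat f_n).$$

For $\lambda>0$ and $t\in[0,1]$, let $v_t\in V$ minimize
$$E_t(v)=\|y-x-v(q_t)\|_n^2+\lambda|v|_K^2 .$$
Up to a null set of times, this is the same as minimizing $\int_0^1E_t(v_t)\,dt$. Let $\phi_t$ solve $\partial_t\phi_t=v_t\circ\phi_t$ with $\phi_0=\mathrm{id}$. The *homeomorphic spline* is $F_\lambda=\phi_1$, written $\hat f^c_{n,\lambda}$ in [1].

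The remaining hypotheses of [1] are these.

* **(F)** $f\in C^1[0,1]$ and $f'>0$. There are $w_t\in V$ with $\int_0^1\|w_t\|^2dt<\infty$ and $w_t((1-t)z+tf(z))=f(z)-z$ for all $t,z\in[0,1]$.
* **(A1)** Almost surely, the coordinates of $q_t$ are distinct for every $t$.
* **(A2)** There is a weight $\omega>0$ such that $\frac1n\sum g(x_i)\to\int_0^1g\,\omega$ for all $g\in C^1[0,1]$.
* **(A3)** $R\to0$ in probability.

### What was known

The main theorem of [1], Theorem 5.1, makes two assertions. First, under (A1), $\int_0^1\|v_t\|^2dt<\infty$ and $F_\lambda$ is monotone. Second, under all the hypotheses and for any sequence $\lambda_n\to0$, there is a constant $\Lambda$ such that
$$R_n(F_{\lambda_n})\le\Lambda\,(R+\lambda_n)\quad\text{with probability tending to one.}\tag{$\star$}$$

I know of no other proof and of no correction. The argument in [1] uses a bound on the hat matrix, an auxiliary spline, uniform convergence of the energies, consistency of the fitted field, and Grönwall's lemma. Its longest part, Lemma 7.3, claims that $\int_0^1\|v_t\|^2dt$ stays bounded with probability tending to one. The proof of that lemma treats a closed ball in an infinite-dimensional space as compact. The results below show that the lemma is false.

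### What is new

**Theorem 1.** *Assume (K).*

*(a) Suppose no $q_t$ is a constant vector, as is the case under (A1). Then $v_t$ exists, is unique, and is continuous in $t$. In particular $\int_0^1\|v_t\|^2dt<\infty$, and $F_\lambda$ is continuous and strictly increasing.*

*(b) Assume (F), (A2) and (A3). There is a constant $C=C(\kappa,f,w,\omega)$ such that, with probability tending to one, part (a) applies and*
$$R_n(F_\lambda)\le C\,e^{C\sqrt{R/\lambda}}\,(R+\lambda)\qquad\text{for all }\lambda>0 .$$

Part (b) does not need (A1). This matters because, by the intermediate value theorem, (A1) forces the pilot to be increasing on the design already.

**Corollary 2.** *Assume (K), (F), (A2) and (A3), and let $\lambda_n\to0$. Then $(\star)$ holds in each of the following cases.*

1. *For some constant $M$, $R\le M\lambda_n$ with probability tending to one.*
2. *For some constant $M$, $\int_0^1\|v_t\|^2dt\le M$ with probability tending to one.*
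3. *The sequence $\lambda_n$ is arbitrary, and $F_{\lambda_n}$ is replaced by $F_{\hat\lambda}$, where $\hat\lambda$ minimizes the observable quantity $\|F_\lambda(x)-y\|_n$ over $\{\lambda_n,2\lambda_n,4\lambda_n,\dots\}\cap(0,1]$.*

Case 2 covers every situation in which the conclusion of Lemma 7.3 of [1] is true.

I do not prove $(\star)$ for the unmodified estimator and arbitrary $\lambda_n$, because **that statement is false** (Section 3). Section 4 shows that Theorem 1(b) and case 1 are best possible under the hypotheses of [1]. Section 5 proves the minimax corollary of [1] with no lower bound on $\lambda_n$. The proofs of Theorem 1 and Corollary 2 lie entirely in Section 2.

The simplification is that the fitted field need not converge. One comparison of energies bounds both its residual and its Lipschitz constant, and these are all that Grönwall's lemma needs.

The tools are classical. The comparison is the "basic inequality" of penalized least squares [2]. Grönwall's lemma is already used in [1], and the form in Step 3 is familiar from flow matching [3, Proposition 3], [4, Theorem 1]. Those two results take the Lipschitz constant of the fitted field as given. For penalized flow matching, Ruthotto and Treister [5] bound the field by comparison with zero. That gives a bound of order $\lambda^{-1/2}$, which is too large here.

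## 2. The proof

### Part (a)

Identify $V$ with the Hilbert space $\mathbb R^2\oplus\mathcal H$, and let $\Pi$ be the projection onto $\mathcal H$. The map $S_tv=v(q_t)$ into $(\mathbb R^n,\|\cdot\|_n)$ is bounded, and by (K) it is continuous in $t$ in operator norm.

The form $\|S_tv\|_n^2+\lambda|v|_K^2$ is coercive. Indeed, it controls $\|h\|_K$, hence $h(q_t)$, hence $a+bq_t$, and hence $(a,b)$ because $q_t$ is not constant. So $E_t$ has the unique minimizer
$$v_t=(S_t^*S_t+\lambda\Pi)^{-1}S_t^*(y-x),$$
which is continuous in $t$. The field $v_t(z)$ is therefore continuous and uniformly Lipschitz in $z$. By the Picard–Lindelöf theorem its flow exists and is continuous, and distinct trajectories never meet. Thus $\phi_1$ is strictly increasing. ∎

### Part (b)

Let $\operatorname{sd}(u)^2=\frac1{2n^2}\sum_{i,j}(u_i-u_j)^2$ be the empirical variance. Then $\operatorname{sd}$ is a seminorm, $\operatorname{sd}(u)\le\|u\|_n$, and $\operatorname{sd}(g(u))\le\operatorname{Lip}(g)\operatorname{sd}(u)$.

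Put $p_t=(1-t)x+tf(x)$ and $\mu=\min(1,\min f')>0$. Since $\|q_t-p_t\|_n\le\sqrt R$,
$$\operatorname{sd}(q_t)\ge\mu\operatorname{sd}(x)-\sqrt R .$$
By (A2) applied to $1,z,z^2$, the number $\operatorname{sd}(x)$ tends to the standard deviation of the density $\omega$, which is positive. Also $\|y-x\|_n\le\|f-\mathrm{id}\|_\infty+\sqrt R$. So by (A3) there is a constant $A=A(f,\omega)$ such that the event
$$\Omega_n=\{R\le\tfrac12\ \text{ and }\ \|y-x\|_n<A\operatorname{sd}(q_t)\text{ for all }t\}$$
has probability tending to one. On $\Omega_n$ part (a) applies, and the rest of the proof is deterministic. Put $r_t=\sqrt{E_t(v_t)}$.

**Step 1: the energy.** Since $w_t(p_t)=f(x)-x$,
$$y-x-w_t(q_t)=\big(y-f(x)\big)+\big(w_t(p_t)-w_t(q_t)\big).$$
Hence $r_t^2\le E_t(w_t)\le(1+\operatorname{Lip}w_t)^2R+\lambda|w_t|_K^2$. With $N=1+(1+\kappa)\int_0^1\|w_t\|\,dt$, this gives
$$\int_0^1r_t\,dt\le N\sqrt{R+\lambda}.\tag{1}$$

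**Step 2: the Lipschitz constant.** Write $v_t(z)=a+bz+h(z)$. The penalty gives $\operatorname{Lip}(h)\le\kappa r_t/\sqrt\lambda$. From $E_t(v_t)\le E_t(0)$ we get $\|v_t(q_t)\|_n\le2\|y-x\|_n$, so
$$|b|\operatorname{sd}(q_t)=\operatorname{sd}\big(v_t(q_t)-h(q_t)\big)\le\big(2A+\operatorname{Lip}h\big)\operatorname{sd}(q_t).$$
Since $\operatorname{Lip}(v_t)\le|b|+\operatorname{Lip}(h)$, it follows that
$$L:=\int_0^1\operatorname{Lip}(v_t)\,dt\le2A+\frac{2\kappa}{\sqrt\lambda}\int_0^1r_t\,dt.\tag{2}$$

**Step 3: the flow.** The path $q_t$ starts at $x$ and has velocity $y-x$, so
$$\phi_t(x)-q_t=\int_0^t\big[v_s(\phi_s(x))-v_s(q_s)\big]ds+\int_0^t\big[v_s(q_s)-(y-x)\big]ds .$$
Thus $d(t)=\|\phi_t(x)-q_t\|_n$ satisfies $d(t)\le\int_0^t\operatorname{Lip}(v_s)\,d(s)\,ds+\int_0^1r_s\,ds$. Grönwall's lemma gives
$$\|F_\lambda(x)-y\|_n\le e^L\int_0^1r_t\,dt.\tag{3}$$

By (1), (3) and the triangle inequality,
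$$R_n(F_\lambda)\le4N^2e^{2L}(R+\lambda).\tag{4}$$
By (1) and (2), $L\le2A+2\kappa N\big(1+\sqrt{R/\lambda}\big)$. This proves Theorem 1. ∎

### Proof of Corollary 2

Case 1 is immediate. Case 2 follows from (4), since $L\le(1+\kappa)\sqrt M$.

For case 3, work on $\Omega_n$ with $\lambda_n\le1$. The largest grid point exceeds $\frac12$, so there is a least grid point $\lambda^*\ge R$, and $\lambda^*\le\max(\lambda_n,2R)$. By the choice of $\hat\lambda$ and the triangle inequality,
$$\sqrt{R_n(F_{\hat\lambda})}\le\sqrt{R_n(F_{\lambda^*})}+2\sqrt R .$$
Now apply Theorem 1(b) at $\lambda^*$. ∎

## 3. The unrestricted statement is false

The theorem in [1] places no condition on how the pilot is computed, so a deterministic pilot is admissible. The following example uses kernels proposed in [1].

**Theorem 3.** *Let $K(z,z')=e^{-(z-z')^2/2\tau^2}$, or let $\mathcal H=H^m(\mathbb R)$ with $m\ge4$. Let $f=\mathrm{id}$, so that (F) holds with $w=0$. There are designs and deterministic pilots satisfying (A1)–(A3), and a sequence $\lambda_n\to0$, such that*
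$$R_n(F_{\lambda_n})\ge\frac{n^6}{50}\,(R+\lambda_n)\qquad(n\ge6).$$

**Proof.** Each of these spaces embeds continuously in $H^4(\mathbb R)$, so (K) holds. Each contains $P(z)e^{-z^2/2\tau^2}$ for every polynomial $P$, where we take $\tau=1$ in the Sobolev case. For the Gaussian kernel, both facts follow from the formula $\|h\|_K^2=c\int|\hat h(\xi)|^2e^{\tau^2\xi^2/2}d\xi$.

Fix $n$, and let $0<\rho<1/n$. Take
$$(x_1,\dots,x_5)=(0,\ \rho^3,\ 2\rho^3,\ \rho,\ \rho+\rho^6),\qquad x_i=i/n\quad(i\ge6).$$
Let $y_2=x_2+\rho^4$, let $y_i=x_i$ for $i\ne2$, and let $\lambda=\rho^{16}$. Then $R=\rho^8/n$. For any choice of $\rho=\rho_n<1/n$, conditions (A1)–(A3) hold with $\omega=1$.

We now let $\rho\to0$ with $n$ fixed. All estimates are uniform in $t$, and the constants may depend on $n$.

*A comparison field.* Let $g(z)=e^{-z^2/2\tau^2}\prod_{i\ge6}(1-z/x_i)$, and put
$$W_t(z)=c_t\,\rho^{-3}\,z(z-2\rho^3)(z-\rho)\,g(z).$$
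Choose $c_t$ so that $W_t(\rho^3+t\rho^4)=\rho^4$. Then $c_t=1+O(\rho)$ and $\|W_t\|_K=O(\rho^{-3})$.

The field $W_t$ fits every data point exactly except the fifth, where $W_t(x_5)=O(\rho^5)$. So $E_t(v_t)\le E_t(W_t)=O(\rho^{10})$. Consequently every residual of $v_t$ is $O(\rho^5)$, and $|v_t|_K=O(\rho^{-3})$.

*The fitted field near $0$.* Let $u(s)=(v_t-W_t)(\rho s)$ for $s\in[0,2]$. At the four nodes $0,\ \rho^2+t\rho^3,\ 2\rho^2,\ 1$ we have $u=O(\rho^5)$. The Lagrange basis polynomials of these nodes have coefficients $O(\rho^{-4})$. Hence the cubic $P$ interpolating $u$ there has coefficients $O(\rho)$. Moreover,
$$\int_0^2|u^{(4)}|^2\le\rho^7\int_{\mathbb R}|(v_t-W_t)^{(4)}|^2=O(\rho).$$
By Rolle's theorem, each derivative of $u-P$ of order at most $3$ vanishes somewhere in $[0,2]$. Repeated integration gives $\|u-P\|_{C^1}=O(\sqrt\rho)$.

Since $W_t(\rho s)=c_t\,s(s-2\rho^2)(s-1)g(\rho s)$ and $g(0)=1$, we conclude that
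$$U_t(s):=v_t(\rho s)\longrightarrow s^2(s-1)\quad\text{in }C^1[0,2].$$
On $J=[\frac34,\frac54]$ the limit has derivative at least $\frac3{16}$. So for small $\rho$ and all $t$,
$$U_t'\ge\tfrac16\ \text{ on }J,\qquad U_t(\tfrac34)<0<U_t(\tfrac54).$$

*The flow.* In the variable $s=z/\rho$, trajectories solve $\dot s=U_t(s)/\rho$. Those of $x_4$ and $x_5$ start at $1$ and $1+\rho^5$. If both stayed in $J$, their distance at time $1$ would be at least $\rho^5e^{1/(6\rho)}$. For small $\rho$ this exceeds the length of $J$.

So one of them leaves $J$, and the signs of $U_t$ at the endpoints prevent its return. Thus $|F_\lambda(x_i)-x_i|\ge\rho/5$ for $i=4$ or $i=5$. For $\rho=\rho_n$ small enough, we obtain
$$R_n(F_\lambda)\ge\frac{\rho^2}{25n},\qquad R+\lambda\le\frac{2\rho^8}{n}.$$
The ratio is at least $\rho^{-6}/50\ge n^6/50$. ∎

## 4. The exponential factor is optimal

**Theorem 4.** *Let $(T_n)$ be any positive sequence, let $f=\mathrm{id}$, and let $x_i=i/n$. There are a space $\mathcal H$ as in Section 1, deterministic pilots satisfying (A1) and (A3), and a sequence $\lambda_n\to0$ such that, for all large $n$, $\sqrt{R/\lambda_n}=T_n$ and*
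$$R_n(F_{\lambda_n})\ge\frac{(e^{T_n/4}-1)^2}{1+T_n^2}\,(R+\lambda_n).$$

In particular, the constant $M$ in case 1 of Corollary 2 cannot be replaced by any sequence tending to infinity.

**Proof.** For $k\ge10$ put $H_k=k^{-3}$, $\delta_k=H_ke^{-T_k/4}$, and
$$g_k(z)=\big(H_k-|z-\tfrac1k-H_k+\delta_k|\big)_++\min\big\{\delta_k,\ \big(3H_k-|z-1+\tfrac1k|\big)_+\big\}.$$
The function $g_k$ is $1$-Lipschitz, bounded by $H_k$, and supported within distance $3H_k$ of $\{\frac1k,1-\frac1k\}$. These supports are pairwise disjoint, lie in $[0,1]$, and miss $[\frac14,\frac34]$.

Let $\mathcal H$ have orthonormal basis $(g_k)$. Its reproducing kernel $\sum_kg_k(z)g_k(z')$ is bounded and continuous, and (K) holds with $\kappa=1$.

Fix a large $n$, and drop the index $n$ from $T,H,\delta$. Put $\epsilon=T\delta$, so that $\epsilon\le2H$. Let $y_{n-1}=x_{n-1}+\epsilon$, let $y_i=x_i$ otherwise, and let $\lambda=\delta^2/n$. Then $R=\epsilon^2/n=T^2\lambda$, and (A1) and (A3) hold.

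Write $v_t=\ell+\sum_k\theta_kg_k$ with $\ell$ affine. Comparison with the zero field gives $\|v_t(q_t)\|_n\le2\epsilon/\sqrt n$. Since $v_t=\ell$ on $[\frac14,\frac34]$,
$$\frac1n\sum_{x_i\in[1/4,\,3/4]}\ell(x_i)^2\le\frac{4\epsilon^2}{n}.$$
As a quadratic form in the two coefficients of $\ell$, the left side converges to the positive definite form $\int_{1/4}^{3/4}\ell^2$. So for large $n$ and all $t$, we have $|\ell|\le\epsilon/20$ on $[0,1]$.

The function $g_n$ equals $\delta$ at the coordinates $q_{t,1}$ and $q_{t,n-1}$, and vanishes at the others. The equation $\partial E_t/\partial\theta_n=0$ therefore reads
$$3\theta_n\delta=\epsilon-\ell(q_{t,1})-\ell(q_{t,n-1}).$$
Hence $\theta_n\ge3T/10$. For $0\le u\le H-\delta$ we have $g_n(\frac1n+u)=\delta+u$, so
$$v_t(\tfrac1n+u)\ge\tfrac{3T}{10}(\delta+u)-\tfrac{T\delta}{20}\ge\tfrac T4(\delta+u).$$

Along the trajectory of $x_1=\frac1n$, the quantity $\delta+u$ thus reaches $H=\delta e^{T/4}$ by time $1$. It cannot fall back, because the field is positive there. So $F_\lambda(x_1)-x_1\ge\delta(e^{T/4}-1)$, and $R_n(F_\lambda)\ge\lambda(e^{T/4}-1)^2$. Since $R+\lambda=(1+T^2)\lambda$, the claim follows. ∎

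## 5. Smooth pilots and the minimax corollary

Corollary 1 of [1] is deduced there from the unrestricted statement, and it allows arbitrarily small $\lambda_n$. It is nevertheless true, because a smooth pilot supplies its own comparison field in Step 1.

**Theorem 5.** *Let $\mathcal H=H^m(\mathbb R)$ with $m\ge2$. Let $f,\hat f_n\in H^m[0,1]$ with $f'>0$, and assume (A2) and (A3). For each $B$ there is a constant $C_B$ such that, with probability tending to one,*
$$\|\hat f_n^{(m)}\|_{L^2}\le B\quad\Longrightarrow\quad R_n(F_\lambda)\le2R+C_B\lambda\ \text{ for all }\lambda>0 .$$

**Proof.** Consider $g\in H^m[0,1]$ with $\|g^{(m)}\|_{L^2}\le B$ and $R_n(g)\le1$. Let $P$ be its Taylor polynomial of degree $m-1$ at $0$. Then $g-P$ is bounded in $H^m$, so $\|P(x)\|_n$ is bounded. By (A2), the empirical Gram matrix of $1,z,\dots,z^{m-1}$ has a positive definite limit. Hence $\|g\|_{H^m}\le B'$ for large $n$, with $B'$ independent of $g$ and $n$.

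If also $n$ is large enough and $R_n(g)$ is small enough, then $g'\ge\mu/2$. Otherwise there would be functions $g_j$ violating this, with $n_j\to\infty$ and $R_{n_j}(g_j)\to0$. By Arzelà–Ascoli, a subsequence converges in $C^1$ to some $g_\infty$. By (A2), $\int(g_\infty-f)^2\omega=0$. So $g_\infty=f$, which contradicts $f'\ge\mu$.

By (A3) we may therefore assume that $g=\hat f_n$ satisfies $\|g\|_{H^m}\le B'$ and $g'\ge\mu/2$. Following the construction in [1, Theorem 4.1], put $\psi_t=(1-t)\,\mathrm{id}+tg$ and define $W_t=(g-\mathrm{id})\circ\psi_t^{-1}$ on $\psi_t([0,1])$. Then
$$W_t^{(k)}\circ\psi_t=\Big(\frac1{\psi_t'}\frac d{dz}\Big)^k(g-\mathrm{id}).$$
The derivatives of $g$ of order below $m$ are bounded, and $\psi_t'\ge\mu/2$. So the right side is bounded for $k<m$, and is $O(1+|g^{(m)}|)$ for $k=m$.

Extend $W_t$ past each endpoint by its Taylor polynomial of degree $m-1$, multiplied by a translate of a fixed smooth cutoff. Then $\|W_t\|_{H^m(\mathbb R)}\le M$, where $M$ depends only on $B'$, $\mu$ and $m$.

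Since $W_t(q_t)=y-x$ exactly, $r_t\le M\sqrt\lambda$. The event $\Omega_n$ and Steps 2 and 3 did not use $w$. So (2) and (3) give
$$\|F_\lambda(x)-y\|_n\le Me^{2A+2\kappa M}\sqrt\lambda .$$
The triangle inequality completes the proof. ∎

Now suppose the observations are $f(x_i)+\epsilon_i$, with i.i.d. centred errors of variance $\sigma^2$. Let $x_i=G((2i-1)/2n)$, where $G$ is a $C^1$ bijection of $[0,1]$ with $G'>0$. Then (A2) holds.

We recall Speckman's estimator [6]. Let $(\varphi_k)$ be the Demmler–Reinsch basis of the natural splines of degree $2m-1$ with knots $x_i$. It is orthonormal for $\|\cdot\|_n$, and $\int\varphi_j^{(m)}\varphi_k^{(m)}$ equals $\nu_k$ if $j=k$ and $0$ otherwise. The estimator multiplies the $k$-th coefficient of the data by $c_k=(1-\sqrt{\gamma\nu_k})_+$. The minimax choice has $\gamma\asymp n^{-2m/(2m+1)}$, and it gives $\mathbb ER=O(n^{-2m/(2m+1)})$ for $f\in H^m[0,1]$.

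**Corollary 6** (Corollary 1 of [1]). *Let $\mathcal H=H^m(\mathbb R)$ with $m\ge2$, let $f\in H^m[0,1]$ with $f'>0$, and take Speckman's estimator as the pilot. For every positive sequence $\lambda_n=O(n^{-2m/(2m+1)})$,*
$$R_n(F_{\lambda_n})=O_P(n^{-2m/(2m+1)}).$$

**Proof.** Let $\beta_k$ be the coefficients of $f(x)$ in the basis. The natural spline interpolant minimizes $\|g^{(m)}\|_{L^2}$ among interpolants, so $\sum\nu_k\beta_k^2\le\|f^{(m)}\|_{L^2}^2$. Also $\nu_k\le1/\gamma$ whenever $c_k\ne0$, and $\frac{\sigma^2}n\sum c_k^2\le\mathbb ER$. Hence
$$\mathbb E\|\hat f_n^{(m)}\|_{L^2}^2=\sum_k\nu_kc_k^2\Big(\beta_k^2+\frac{\sigma^2}n\Big)\le\|f^{(m)}\|_{L^2}^2+\frac{\mathbb ER}\gamma=O(1).$$
Markov's inequality and Theorem 5 give the result. ∎
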